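\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Lower Tail Delocalization by Integration by Parts]{Lower Tail Delocalization of Polymers by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Ganguly and Sly proved that the polymer in Exponential last passage percolation, conditioned to have macroscopically smaller weight than usual, does not concentrate around any deterministic curve. We give a short proof, consisting of one integration by parts and one use of the Harris inequality. It yields a stronger statement: under the conditioning, the expected fraction of the polymer's weight that lies in a deterministic set is at most a constant times the fraction of the volume that the set occupies. The argument extends to a broad class of weight distributions, in every dimension.
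\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

In directed last passage percolation (LPP), each vertex of $\Z^2$ carries an independent random weight, and one studies the heaviest up/right path between two points, called the polymer or geodesic. For Exponential weights, the geodesic from $(0,0)$ to $(n,n)$ typically has weight about $4n$ and stays within distance $o(n)$ of the diagonal. Basu, Ganguly and Sly \cite{BGS} showed that the geometry changes completely if the weight is conditioned to be at most $(4-\delta)n$. There is then no deterministic curve that the geodesic is likely to follow. The purpose of this note is to give a much shorter proof of their theorem, with a quantitative bound. We treat Exponential weights first and leave other distributions to the last section.

\subsection{Model Definitions}
Let $\{X_v:v\in\Z^2\}$ be independent Exponential variables of mean one. For $n\ge1$ write $V=\llbracket 0,n\rrbracket^2$. Unless other endpoints are specified, a \emph{path} is an up/right lattice path from $\mathbf 0=(0,0)$ to $\mathbf n=(n,n)$, viewed as a subset of $V$. The last passage time is
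\[
L_n=\max_{\pi}\sum_{v\in\pi}X_v,
\]
the maximum being over all paths. The almost surely unique maximizer is the geodesic $\Gamma_n$. For $\delta\in(0,4)$ we put
\[
t=(4-\delta)n,\qquad \cL_\delta=\{L_n\le t\}.
\]
Given a continuous increasing $\gamma:[0,1]\to[0,1]$ with $\gamma(0)=0$ and $\gamma(1)=1$, its cylinder of width $\e n$ is
\[
\gamma_n^{\e}=\{(x,y)\in V:\ |y-n\gamma(x/n)|\le \e n\}.
\]
Finally, the \emph{share} of a set $A\subseteq V$ is the fraction of the geodesic's weight that is collected in $A$:
\[
\sigma(A)=\frac1{L_n}\sum_{v\in\Gamma_n\cap A}X_v .
\]
Thus $\sigma$ is a random probability measure on $V$, and $\sigma(A)=1$ whenever $\Gamma_n\subseteq A$.

\begin{maintheorem}\label{t:main}
For every $\delta\in(0,4)$ there is $C=C(\delta)<\infty$ such that, for all $n\ge1$ and all deterministic $A\subseteq V$,
\begin{equation}\label{e:main}
\P(\Gamma_n\subseteq A\mid\cL_\delta)\le \E[\sigma(A)\mid \cL_\delta]\le C\,\frac{|A|}{n^2}.
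\end{equation}
Consequently, given $\e>0$, the choice $\e'=\e/(8C)$ ensures that for every $\gamma$ as above and every $n\ge1$,
\begin{equation}\label{e:tube}
\P(\Gamma_n\subseteq\gamma_n^{\e'}\mid\cL_\delta)\le\e .
\end{equation}
\end{maintheorem}

Statement \eqref{e:tube} is the main theorem of Basu, Ganguly and Sly \cite[Theorem 1]{BGS}. The bound \eqref{e:main} says in addition that the geodesic is unlikely to collect even a fixed fraction of its weight inside a sufficiently thin cylinder. Since the shares of the $(n+1)^2$ vertices add up to one, the order $|A|/n^2$ in the bound on $\E[\sigma(A)\mid\cL_\delta]$ cannot be improved uniformly in $A$.

\subsection{Background, previous works and our contributions}
The two tails of $L_n$ behave differently. An upper tail large deviation has probability exponentially small in $n$, and a lower tail one has probability exponentially small in $n^2$. This asymmetry goes back to Kesten's work on first passage percolation \cite{Kes}, and for Exponential LPP the rate functions were obtained by Johansson \cite{Joh}. Deuschel and Zeitouni \cite{DZ} proved that in Poissonian LPP the geodesics remain near the diagonal under upper tail conditioning, and asked what happens in the lower tail. That question motivated \cite{BGS}.

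The only earlier proof of \eqref{e:tube} that we know is the one in \cite{BGS}, which has two halves. The first shows that $t-L_n$ is of order at most $1/n$ given $\cL_\delta$. It uses a monotone coupling, concentration estimates in strips, resampling of anti-diagonals, and a delicate selection of a sequence of anti-diagonals to be examined in turn. The second shows that the best path inside a small set rarely comes so close to $t$. It uses the Gamma--Dirichlet decomposition of the weights in the set.

Here both halves are replaced by a single exact identity between expectations. We need no coupling, resampling or concentration estimate, and no large deviation bound. We use only the following two classical results.

\begin{theorem}[Rost \cite{Ros}]\label{t:rost}
For Exponential weights of mean one, $\E L_n/n\to4$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[Harris \cite{Har}; see {\cite[Theorem 2.15]{BLM}}]\label{t:harris}
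Let $g$ and $h$ be square integrable functions of finitely many independent real random variables. If $g$ is non-decreasing and $h$ is non-increasing in each variable, then $\E[gh]\le\E g\,\E h$.
\end{theorem}

Some ingredients of our proof have clear precedents. The use of linearly many disjoint strips, together with a correlation inequality, to show that the conditioning depresses the total weight comes from \cite[Proposition 2.1]{BGS}, which builds on \cite{Kes}. Section \ref{s:lower} is a first moment version of that argument. Our integration by parts is the classical Stein identity for the Exponential law (see for instance \cite{DiZa}), and it can be viewed as an infinitesimal form of the rescaling of weights in \cite[Section 3]{BGS}. Perturbations of the weights have also been used to bound the probability that a geodesic visits an edge in unconditioned first passage percolation \cite{DEP}. Our contribution is to apply the Stein identity to the truncated logarithm of $L_n$. This expresses both $\E[\sigma(A);\cL_\delta]$ and $\P(\cL_\delta)$ in a form in which they can be compared directly.

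Theorem \ref{t:general} below gives the corresponding proof of the extensions in \cite{BGS} to general weights and to higher dimensions. We do not treat the separate statement \cite[Theorem 2]{BGS} on the Poissonian model, where geodesics are not unique.

\subsection{Outline of the Proof}
The proof is built around the random variable
\[
W=\log^+\frac{t}{L_n},\qquad\text{where }\log^+y=\max(\log y,0).
\]
It is non-negative, non-increasing in each weight, and zero outside $\cL_\delta$. It is also square integrable, because $W\le\log^+(t/X_{\mathbf 0})$. For $U\subseteq V$ let $S(U)=\sum_{v\in U}X_v$.

\subsubsection{An identity for the share}
Multiply the weights in $U$ by $e^{-h}$ and differentiate at $h=0$. On $\cL_\delta$, the variable $W$ grows at rate $\sigma(U)$. The logarithm of the joint density of the weights changes at rate $|U|-S(U)$. This suggests the following identity.

\begin{proposition}\label{p:identity}
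For every $U\subseteq V$,
\[
\E[\sigma(U);\cL_\delta]=\E\big[(|U|-S(U))\,W\big].
\]
\end{proposition}

\subsubsection{A lower bound from the deficit of weight}
For $U=V$ the left side of the identity is $\P(\cL_\delta)$. On the right side, $|V|-S(V)$ is the deficit in the total weight, and the lower tail forces this to be of order $n^2$ on average. This leads to the second proposition.

\begin{proposition}\label{p:lower}
There is $c=c(\delta)>0$ such that $\P(\cL_\delta)\ge c\,n^2\,\E W$ for all large $n$.
\end{proposition}

The theorem follows at once from these two statements.

\begin{proof}[Proof of Theorem \ref{t:main}]
The first inequality in \eqref{e:main} holds because $\sigma(A)=1$ on $\{\Gamma_n\subseteq A\}$. Since $S(A)\ge0$ and $W\ge0$, Propositions \ref{p:identity} and \ref{p:lower} give
\[
\E[\sigma(A);\cL_\delta]\le|A|\,\E W\le\frac{|A|}{c\,n^2}\,\P(\cL_\delta)
\]
for all $n\ge n_0(\delta)$. For $n<n_0$ we have $\sigma(A)\le|A|\le n_0^2|A|/n^2$. So \eqref{e:main} holds with $C=\max(1/c,n_0^2)$.

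If $2\e'n<1$, then $\gamma_n^{\e'}$ has at most one vertex in each column and contains no path. Otherwise $|\gamma_n^{\e'}|\le(n+1)(2\e'n+1)\le8\e'n^2$. In either case \eqref{e:tube} follows.
\end{proof}

\subsection{Organization of the paper}
Sections \ref{s:identity} and \ref{s:lower} prove Propositions \ref{p:identity} and \ref{p:lower}, which completes the proof of Theorem \ref{t:main}. Section \ref{s:general} deals with other weight distributions and higher dimensions.

\section{Integration by parts at a single vertex}\label{s:identity}

\begin{proof}[Proof of Proposition \ref{p:identity}]
Both sides are additive in $U$, so we may take $U=\{v\}$. Fix the weights of all other vertices, which are almost surely positive, and regard everything as a function of $x=X_v$. Then
\[
L_n=\max(x+\alpha,\beta).
\]
Here $\alpha>0$ is the largest weight of $\pi\setminus\{v\}$ among paths $\pi$ through $v$, and $\beta$ is the largest weight of a path avoiding $v$ (or $0$ if there is none). Hence $\partial_xL_n=\ind\{v\in\Gamma_n\}$ for $x\ne\beta-\alpha$. The function $x\mapsto W(x)$ is therefore continuous and piecewise $C^1$ on $[0,\infty)$, vanishes for $x\ge t$, and satisfies
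\begin{equation}\label{e:derivative}
-x\,W'(x)=\frac{x\,\ind\{v\in\Gamma_n\}}{L_n}\,\ind_{\cL_\delta}=\sigma(\{v\})\,\ind_{\cL_\delta}
\end{equation}
for all but finitely many $x$. Since $(xe^{-x})'=(1-x)e^{-x}$ and the boundary terms vanish, integration by parts gives
\[
\int_0^\infty -x\,W'(x)\,e^{-x}\dd x=\int_0^\infty(1-x)\,W(x)\,e^{-x}\dd x .
\]
Averaging over the other weights yields $\E[\sigma(\{v\});\cL_\delta]=\E[(1-X_v)W]$.
\end{proof}

\section{The deficit of weight in the lower tail}\label{s:lower}

For $U\subseteq V$, let
\[
T(U)=\max_\pi\sum_{v\in\pi\cap U}X_v
\]
be the largest weight that a path can collect from $U$. Clearly $T(U)\le L_n$. The first lemma says that $U$ must have a deficit if the mean of $T(U)$ exceeds $t$. The second provides many disjoint sets of this kind.

\begin{lemma}\label{l:harris}
For every $U\subseteq V$, we have $\E[(|U|-S(U))W]\ge(\E T(U)-t)\,\E W$.
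\end{lemma}

\begin{proof}
Write $S=S(U)$ and $T=T(U)$. The difference $S-T=\min_\pi\sum_{v\in U\setminus\pi}X_v$ is non-decreasing in each weight, so Theorem \ref{t:harris} gives
\[
\E[(S-T)W]\le(|U|-\E T)\,\E W.
\]
Also $\E[TW]\le t\,\E W$, because $T\le L_n\le t$ wherever $W>0$. Add the two inequalities and rearrange.
\end{proof}

\begin{lemma}\label{l:chains}
There is $c_1=c_1(\delta)>0$ such that, for all large $n$, the square $V$ contains $q\ge c_1n$ disjoint sets $U_0,\dots,U_{q-1}$ with $\E T(U_i)\ge t+c_1n$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:rost} we can fix an integer $k$ and $\theta\in(0,1)$ such that $a:=\E L_{k-1}$ satisfies $\theta a/k>4-\delta$. Put $\ell=\lfloor\theta n/k\rfloor$ and $q=\lfloor(1-\theta)n/k\rfloor$. For $0\le i<q$, let $U_i$ be the diagonal chain of $\ell$ blocks
\[
U_i=\bigcup_{j=0}^{\ell-1}\Big(k(i+j,j)+\llbracket0,k-1\rrbracket^2\Big).
\]
These sets are disjoint, and they lie in $V$ because $k(q+\ell)\le n$. Each block of $U_i$ lies above and to the right of the previous one. The corner-to-corner geodesics of the $\ell$ blocks can therefore be joined into a single path from $\mathbf0$ to $\mathbf n$, and so $\E T(U_i)\ge\ell a$. Finally, $q/n$ and $(\ell a-t)/n$ both have positive limits as $n\to\infty$.
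\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
The sets $U_i$ are disjoint, so $\sum_i\sigma(U_i)\le1$. By Proposition \ref{p:identity} and the two lemmas,
\[
\P(\cL_\delta)\ge\sum_{i=0}^{q-1}\E[\sigma(U_i);\cL_\delta]
\ge\sum_{i=0}^{q-1}\big(\E T(U_i)-t\big)\,\E W\ge c_1^2n^2\,\E W.\qedhere
\]
\end{proof}

\begin{remark}
On $\cL_\delta$ we have $t-L_n\le tW$. Thus Proposition \ref{p:lower} gives $\E[t-L_n\mid\cL_\delta]\le4/(cn)$ for large $n$. By Markov's inequality, this recovers the strong concentration theorem that forms the first half of the proof in \cite{BGS}.
\end{remark}

\section{Extensions to general weights and higher dimensions}\label{s:general}

Now let $d\ge2$ and $V=\llbracket0,n\rrbracket^d$. Paths run from $(0,\dots,0)$ to $(n,\dots,n)$, increasing one coordinate by one at each step. The weights are i.i.d.\ and non-negative, with distribution function $F$, density $f$ and mean $m$. We keep the notation $L_n$, $\Gamma_n$, $\sigma$, $S$ and $T$.

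\begin{maintheorem}\label{t:general}
Suppose that the weights have finite variance, that $f$ is continuous and positive on $[0,\infty)$, and that $\sup_x xf(x)<\infty$. Let $0<\rho<\limsup_n\E L_n/n$ and $\cL=\{L_n\le\rho n\}$. Then there is $C=C(F,d,\rho)<\infty$ such that, for all $n\ge1$ and $A\subseteq V$,
\[
\P(\Gamma_n\subseteq A\mid\cL)\le\E[\sigma(A)\mid\cL]\le C\,\frac{|A|}{n^d}.
\]
\end{maintheorem}

Put $t=\rho n$ and $W=\log^+(t/L_n)$. As before $W$ is square integrable, since $f$ is bounded near $0$. Proposition \ref{p:identity} is replaced by a pair of inequalities.

\begin{lemma}\label{l:general}
There is a constant $C_0$, and for each $\eta>0$ a constant $C_\eta$, depending only on $F$ and $\eta$, such that for every $v\in V$,
\begin{gather}
\E[\sigma(\{v\});\cL]\le C_0\,\E W,\label{e:upper}\\
0\le\E[(m-X_v)W]\le\eta\,\E W+C_\eta\,\E[\sigma(\{v\});\cL].\label{e:deficit}
\end{gather}
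\end{lemma}

\begin{proof}
Fix the weights off $v$ as in Section \ref{s:identity}, and let $\E_v$ denote integration over $X_v$ alone. Put $w=-W'\ge0$, so that $W(x)=\int_x^\infty w(r)\dd r$. Also put $D(r)=\int_0^r(m-x)f(x)\dd x$. By Fubini's theorem and \eqref{e:derivative}, which does not depend on the law of the weights,
\begin{align*}
\E_vW&=\int_0^\infty w(r)\,F(r)\dd r,\\
\E_v[(m-X_v)W]&=\int_0^\infty w(r)\,D(r)\dd r,\\
\E_v[\sigma(\{v\})\ind_{\cL}]&=\int_0^\infty w(r)\,rf(r)\dd r.
\end{align*}
It is therefore enough to show that, for all $r>0$,
\[
rf(r)\le C_0F(r)\qquad\text{and}\qquad 0\le D(r)\le\eta F(r)+C_\eta\,rf(r).
\]
The ratio $rf(r)/F(r)$ is continuous and positive on $(0,\infty)$, tends to $1$ as $r\to0$, and is bounded as $r\to\infty$. So it is bounded above, which is the first claim, and it is bounded away from zero on each interval $(0,M]$. The ratio $D(r)/F(r)=m-\E[X_v\mid X_v\le r]$ lies in $[0,m]$ and tends to $0$ as $r\to\infty$. Choose $M$ so that $D\le\eta F$ on $[M,\infty)$. On $(0,M]$ we have $D(r)\le mF(r)\le C_\eta\,rf(r)$ for a suitable $C_\eta$.
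\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
As in the proof of Theorem \ref{t:main}, we may assume that $n$ is large. Fix $k$ and $\theta\in(0,1)$ such that $a=\E L_{k-1}$ satisfies $\theta a/k>\rho$, and define $\ell$ and $q$ as in Lemma \ref{l:chains}. The $q^{d-1}$ chains
\[
U_z=\bigcup_{j=0}^{\ell-1}\Big(kz+k(j,\dots,j)+\llbracket0,k-1\rrbracket^d\Big),
\qquad z\in\llbracket0,q-1\rrbracket^{d-1}\times\{0\},
\]
are disjoint subsets of $V$, and each has $\E T(U_z)\ge\ell a$. The proof of Lemma \ref{l:harris} applies with $m|U|$ in place of $|U|$. Using it on each chain, and using the first inequality of \eqref{e:deficit} at the remaining vertices, we obtain
\[
\sum_{v\in V}\E[(m-X_v)W]\ge q^{d-1}(\ell a-t)\,\E W\ge c\,n^d\,\E W
\]
for some $c=c(F,d,\rho)>0$. Summing the second inequality of \eqref{e:deficit} over $V$ bounds the left side by $\eta(2n)^d\,\E W+C_\eta\P(\cL)$. With $\eta=c/2^{d+1}$ this gives
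\[
\E W\le\frac{2C_\eta}{c\,n^d}\,\P(\cL).
\]
Summing \eqref{e:upper} over $v\in A$ completes the proof.
\end{proof}

\begin{remark}
We check that Theorem \ref{t:general} covers the settings of \cite[Theorems 3 and 4]{BGS}. There $f$ is continuous and positive on $[0,\infty)$ and is either non-increasing or log-concave, and $I=\int_0^\infty(1-F)^{1/d}<\infty$. In both cases $f$ is eventually non-increasing, so $xf(x)\le2\int_{x/2}^xf\le2$ for large $x$. Moreover $x(1-F(x))^{1/2}\le I$, so $\E X_v^2=2\int_0^\infty x(1-F(x))\dd x\le2I^2$.

For $d=2$, the bound on cylinders now follows as in Theorem \ref{t:main}. For $d>2$, an increasing curve across $[0,1]^d$ has $\ell^1$-length $d$, so its $\e'$-neighbourhood is covered by at most $d/\e'+1$ cubes of side $4\e'$. If $1/n\le\e'\le1$, the neighbourhood scaled by $n$ thus contains at most $(d+1)5^d(\e')^{d-1}n^d$ lattice points. The conditional probability that it contains $\Gamma_n$ is then $O((\e')^{d-1})$, uniformly in the curve.\footnote{Theorem 4 of \cite{BGS} is stated for all $n$, but for $d>2$ some lower bound on $n$ is necessary. When $n=1$, each of the $d!$ paths is the geodesic with conditional probability $1/d!$, and the curve may follow one of them.}
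\end{remark}

\end{document}
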